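# A torus argument for the center of complex braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Digne, Marin and Michel proved that the center of a finite index subgroup of an irreducible complex braid group lies in the center of the whole group, which is infinite cyclic. We give a short proof that treats all reflection groups at once. A dimension count forces a central pure braid to be a loop on an explicit torus in the hyperplane complement, and winding numbers then show that it is a power of the full twist. Beyond textbook topology, the only input is the asphericity of the complement.

## 1. The theorem

Let $V=\mathbb C^n$, and let $W\neq 1$ be a finite irreducible subgroup of $\mathrm{GL}(V)$ generated by complex reflections. Let $X\subset V$ be the complement of the reflecting hyperplanes. The group $W$ acts freely on $X$. Fix $v_0\in X$ and put
$$P=\pi_1(X,v_0),\qquad B=\pi_1(X/W,Wv_0).$$
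An element of $B$ is a homotopy class of paths in $X$ from $v_0$ to a point $wv_0$, with $w\in W$. Sending it to $w$ gives the exact sequence $1\to P\to B\to W\to 1$. Paths are concatenated from left to right.

By Schur's lemma, $Z(W)$ is the group of scalars in $W$. It is cyclic, say of order $m$. Let $\beta\in B$ be the class of the path
$$t\mapsto e^{2\pi\sqrt{-1}\,t/m}\,v_0,\qquad 0\le t\le 1.$$
Its image in $W$ generates $Z(W)$. It is central: if a path $\gamma$ represents $b\in B$, then the square $(s,t)\mapsto e^{2\pi\sqrt{-1}\,t/m}\gamma(s)$ shows that $b\beta=\beta b$. The *full twist* is $\tau=\beta^m$, denoted $\pi$ in [BMR, DMM]. It generates $\langle\beta\rangle\cap P$.

**Theorem.** *Let $U$ be a subgroup of $B$ that contains a positive power of every element of $P$, for example a subgroup of finite index. Then the centralizer of $U$ in $B$ is the infinite cyclic group $\langle\beta\rangle$.*

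In particular $Z(U)=U\cap\langle\beta\rangle$. Applying this to $U=B$, to $U=P$ and to an arbitrary finite index subgroup gives Theorems 1.1–1.4 of [DMM]:

**Corollary.**

1. *$Z(B)$ is infinite cyclic, generated by $\beta$.*
2. *$Z(P)$ is infinite cyclic, generated by $\tau$.*
3. *The sequence $1\to Z(P)\to Z(B)\to Z(W)\to 1$ is exact.*
4. *If $U$ has finite index in $B$, then $Z(U)\subset Z(B)$.*

## 2. Earlier proofs, and what is new

**The Garside route.** For real $W$, the center of $B$ was found by Brieskorn–Saito [BS] and Deligne [De]. Cordovil [Co] found the center of the fundamental group for complexified simplicial arrangements. Broué, Malle and Rouquier [BMR] conjectured (1)–(3) and proved them for the infinite series and in rank two. Bessis [Be] proved the remaining cases of (1).

Digne, Marin and Michel [DMM] then proved (4), and combined it with (1) to obtain (2) and (3). They prove a conjugation property for a class of Garside monoids, verify its hypotheses for several families of monoids, and go through the Shephard–Todd classification. For $G_{31}$ they use an embedding into the Artin group of type $E_8$, the faithful 120-dimensional Krammer representation of that group, and computer calculations. Garnier [Ga] later treated $G_{31}$ using Garside categories instead.

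**The Euler characteristic route.** Davis, Le and Schreve [DLS, §5] noted that the fundamental group of an irreducible central arrangement with aspherical complement has infinite cyclic center. Davis and Huang [DH, Lemma 1.7] sketch the proof. Besides asphericity, it rests on three results.

- The Euler characteristic of the projectivized complement is, up to sign, the beta invariant of the matroid of the arrangement.
- The beta invariant of an irreducible arrangement is nonzero (Crapo [Cr]).
- The fundamental group of a finite aspherical complex with nonzero Euler characteristic has trivial center (Gottlieb [Go]).

This gives (2). The argument passes to finite covers, so together with a reduction from $B$ to $P$, such as Step 1 below, it gives the whole Corollary. This is the simplest earlier route I know.

**What is new.** The contribution of this note is the proof. Like the second route it starts from asphericity, but it needs none of the three results above. They are replaced by one observation, Lemma 3: the torus $|x_i|=\varepsilon^i$ carries a subgroup $\mathbb Z^n$ that is a retract of $P$, and for dimension reasons such a subgroup is its own centralizer. The rest is linear algebra. No earlier result on centers or centralizers is used, and (1) is proved along with (2)–(4) rather than assumed.

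Several ingredients have precedents. Abelian subgroups of this kind are standard; see [DLS, §5]. Falk and Randell [FR] used the bound on the rank of abelian subgroups as a test for asphericity. For Artin groups of infinite type, Jankiewicz and Schreve [JS] used cohomological dimension to force a power of a central element into a spherical subgroup. For the classical braid groups, Step 1 is the usual linking number argument; compare [GR].

## 3. The quoted results

We use the Künneth formula and the following two theorems.

**(A)** *The universal cover of $X$ is contractible.* This is due to Fadell–Neuwirth, Brieskorn, Deligne, Nakamura, Orlik–Solomon and, in the last six cases, Bessis. See [Be, Introduction, Theorems 0.2 and 0.3].

**(B)** (Andreotti–Frankel; see [Mi, Theorem 7.2].) *A closed complex submanifold of $\mathbb C^N$ of complex dimension $n$ has the homotopy type of a CW complex of dimension at most $n$.*

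Statement (B) applies to $X\cong\{(v,t)\in V\times\mathbb C: tQ(v)=1\}$, where $Q$ is a product of equations of the reflecting hyperplanes.

Theorem (A) is deep, and its proof uses the classification and Garside theory. We do not reprove it. Both earlier routes rest on the same foundation. The second uses (A) itself. The first uses the dual braid monoid and Bessis's description of the braid group of $G_{31}$, which come from the constructions in [Be] that prove (A). There is no circularity, since (A) is proved in [Be, §§1–11] and centers are determined only afterwards, in §12. Indeed (A) was available from 2006, while (2)–(4) remained open until [DMM].

We use (A) and (B) only in Lemma 1.

## 4. The proof

Let $\Phi\subset V^*$ be the set of linear forms whose kernel is a reflecting hyperplane. It is nonempty, finite up to scalars, and stable under $\alpha\mapsto\alpha\circ w$ for $w\in W$. Since $V^*$ is irreducible, the orbit of any element of $\Phi$ spans $V^*$.

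For $\alpha\in\Phi$ and a loop $p$ in $X$, let $\nu_\alpha(p)$ be the winding number of $\alpha\circ p$ around $0$. This defines a homomorphism $\nu_\alpha:P\to\mathbb Z$. We have $\nu_\alpha(\tau)=1$, so $\tau$ and $\beta$ have infinite order.

**Lemma 1.** *If $P$ has a subgroup $L\cong\mathbb Z^n\times Y$ with $Y$ cyclic, finite or infinite, then $Y=1$.*

*Proof.* By (A) and (B), the covering space of $X$ corresponding to $L$ is a $K(L,1)$ with the homotopy type of a complex of dimension at most $n$. Hence $H_{n+1}(L;\mathbb Z)=0$. By the Künneth formula, this group contains $H_n(\mathbb Z^n;\mathbb Z)\otimes H_1(Y;\mathbb Z)\cong Y$. ∎

**Lemma 2.** *A linear endomorphism of $V^*$ for which every element of $\Phi$ is an eigenvector is a scalar.*

*Proof.* Let $\alpha\in\Phi$, and let $s\in W$ be a reflection with hyperplane $\ker\delta$. The form $\alpha\circ s-\alpha$ vanishes on $\ker\delta$, so $\alpha\circ s=\alpha+c\delta$ for some $c\in\mathbb C$. If $c\ne0$, then $\alpha$, $c\delta$ and their sum are all eigenvectors, which forces their eigenvalues to agree. So in every case $\alpha\circ s$ has the same eigenvalue as $\alpha$. Since reflections generate $W$, the orbit of $\alpha$ lies in one eigenspace, and this orbit spans $V^*$. ∎

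**Lemma 3.** *Let $(x_1,\dots,x_n)$ be an ordered basis of $V^*$ consisting of elements of $\Phi$, and put $\rho=(\nu_{x_1},\dots,\nu_{x_n}):P\to\mathbb Z^n$. There is a subgroup $A\subset P$ with the following properties.*

- *(a) The map $\rho$ restricts to an isomorphism $A\to\mathbb Z^n$.*
- *(b) If $\alpha=\sum c_ix_i\in\Phi$ and $c_1\neq0$, then $\nu_\alpha=\nu_{x_1}$ on $A$.*
- *(c) Every element of $P$ that centralizes a finite index subgroup of $A$ lies in $A$.*

*Proof.* For $\varepsilon>0$, consider the torus
$$T=\{v\in V:\ |x_i(v)|=\varepsilon^i\ \text{ for } i=1,\dots,n\}.$$
Let $\alpha=\sum c_ix_i\in\Phi$, and let $c_j$ be its first nonzero coefficient. If $\varepsilon$ is small, then on $T$
$$|\alpha-c_jx_j|\ \le\ \sum_{i>j}|c_i|\,\varepsilon^i\ <\ |c_j|\,\varepsilon^j\ =\ |c_jx_j|.$$
Since $\Phi$ is finite up to scalars, we can fix one $\varepsilon$ that works for all $\alpha$. By this inequality, the straight-line homotopy from $\alpha$ to $c_jx_j$ never vanishes on $T$. Therefore $T\subset X$, and $\alpha$ and $x_j$ have the same winding number along every loop in $T$.

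Join $v_0$ to $T$ by a path in $X$, and let $A$ be the image of the resulting homomorphism $\pi_1(T)\to P$. We have just proved (b). The composite $\pi_1(T)\to P\xrightarrow{\rho}\mathbb Z^n$ is the standard isomorphism, which proves (a).

For (c), let $z\in P$ centralize a finite index subgroup $A'$ of $A$. Then $A'\cong\mathbb Z^n$. Choose $a\in A$ with $\rho(a)=\rho(z)$, and put $y=za^{-1}$. Both $z$ and $a$ centralize $A'$, so $y$ does too. Also $\langle y\rangle\cap A'=1$, because $\rho(y)=0$ and $\rho$ is injective on $A'$. Thus $P$ contains $A'\times\langle y\rangle$. Lemma 1 gives $y=1$, so $z=a\in A$. ∎

**Proof of the Theorem.** Since $\beta$ is central, it centralizes $U$. Conversely, let $z\in B$ centralize $U$.

*Step 1: reduction to $z\in P$.* Represent $z$ by a path $\gamma$ from $v_0$ to $wv_0$. For $p\in P$, the element $zpz^{-1}$ is represented by the loop $\gamma\cdot(w\circ p)\cdot\gamma^{-1}$. Hence
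$$\nu_\alpha(zpz^{-1})=\nu_{\alpha\circ w}(p)\qquad\text{for all }\alpha\in\Phi.$$

Given $\alpha\in\Phi$, take a meridian of $\ker\alpha$: a small circle around this hyperplane, near a point lying on no other reflecting hyperplane, joined to $v_0$ by a path. Let $p$ be a positive power of this meridian that lies in $U$. For $\alpha'\in\Phi$, we have $\nu_{\alpha'}(p)\ne0$ exactly when $\alpha'$ is proportional to $\alpha$. Since $zpz^{-1}=p$, we get $\nu_{\alpha\circ w}(p)=\nu_\alpha(p)\neq0$. So $\alpha\circ w$ is proportional to $\alpha$.

By Lemma 2, $w$ is a scalar, and hence is the image of a power of $\beta$. After dividing $z$ by that power, we may assume that $z\in P$.

*Step 2: $z$ is a power of $\tau$.* For any subgroup $A$ given by Lemma 3, the intersection $A\cap U$ has finite index in $A\cong\mathbb Z^n$, because it contains a positive power of each generator. So by (c), $z$ lies in every such $A$.

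Fix a basis $x_1,\dots,x_n\in\Phi$ of $V^*$. Put $k_i=\nu_{x_i}(z)$, and define $D\in\mathrm{End}(V^*)$ by $Dx_i=k_ix_i$. Let $\alpha=\sum c_ix_i\in\Phi$. Whenever $c_i\ne0$, apply Lemma 3 to the basis reordered so that $x_i$ comes first. Then (b) gives $\nu_\alpha(z)=k_i$. Therefore
$$D\alpha=\sum_i c_ik_ix_i=\nu_\alpha(z)\,\alpha .$$
By Lemma 2, $D$ is a scalar, so $k_1=\dots=k_n=k$ for some integer $k$.

Finally, take $A$ and $\rho$ for the basis $(x_1,\dots,x_n)$. Both $z$ and the central element $\tau^k$ lie in $A$, by (c), and
$$\rho(z)=(k,\dots,k)=\rho(\tau^k).$$
By (a), $z=\tau^k\in\langle\beta\rangle$. ∎

## 5. Other arrangements

Lemma 3 and Step 2 involve $W$ only through Lemmas 1 and 2 and the fact that $\Phi$ spans $V^*$. For any essential irreducible central arrangement in $\mathbb C^n$, the defining forms span $V^*$, and Lemma 2 holds because distinct eigenspaces would split the arrangement as a product. So the same proof gives the following statement, which does not mention asphericity.

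**Proposition.** *Let $P$ be the fundamental group of the complement of an essential irreducible central arrangement in $\mathbb C^n$. If $P$ is torsion-free and contains no $\mathbb Z^{n+1}$, then the centralizer in $P$ of every finite index subgroup is generated by the full twist.*

The hypothesis on $P$ cannot be dropped. The arrangement $xyz(x+y+z)=0$ in $\mathbb C^3$ is essential and irreducible, but its complement has fundamental group $\mathbb Z^4$ [Ha].
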